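\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rien}[theorem]{}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title[Graph structures on Milnor fiber boundaries]{Graph structures on the boundary of the Milnor fiber in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michel and Pichon proved that the boundary of the Milnor fiber of a reduced germ $(\C^3,0)\to(\C,0)$ is a graph manifold. We extend this theorem to all dimensions and to all ambient spaces whose singular locus the boundary avoids: the boundary is covered by commuting free circle actions. These actions preserve a contact form for the natural contact structure, and the Reeb field is tangent to their orbits. It follows that the minimal volume vanishes and that the Reeb flow has polynomial volume growth, with an optimal exponent.
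\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^N,0)$ be a reduced analytic germ of pure dimension $n+1\geq 3$, and write $z=(z_1,\dots,z_N)$ for the coordinates. Let $f:(X,0)\to(\C,0)$ be a holomorphic germ which vanishes on no component of $X$. We do not assume that $f$ is reduced, and its singular locus may have any dimension. We call $f$ \emph{admissible} if the closure of $\Sing X\setminus f^{-1}(0)$ has dimension at most $1$.

Fix also an analytic germ $(\Sigma,0)\subset f^{-1}(0)$, given in $X$ by a system of equations $g=0$. The usual choice is the singular locus of $f^{-1}(0)$. For $0<|t|\ll\theta\ll\epsilon\ll1$ we study the following objects:
\begin{itemize}
\item the boundary $L_t=f^{-1}(t)\cap\{|z|=\epsilon\}$ of the Milnor fiber, of real dimension $2n-1$;
\item its contact structure $\xi$, formed by the complex tangencies;
\item the \emph{vanishing zone} $M_t=L_t\cap\{|g|\leq\theta\}$ and the \emph{trunk} $N_t=\overline{L_t\setminus M_t}$.
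\end{itemize}
Admissibility says exactly that $L_t$ misses $\Sing X$. It holds for every smoothing, and for every $f$ when $X$ is smooth or is a normal threefold. Links of isolated singularities and links at infinity of smooth affine varieties are special cases of $L_t$.

For $X=\C^3$ and $f$ reduced, F.~Michel and A.~Pichon \cite{MP} proved that $M_t$ and $L_t$ are graph manifolds whose Seifert pieces have oriented bases. They deduced that the vertical monodromy of D.~Siersma \cite{Si} is quasi-finite. A.~N\'emethi and \'A.~Szil\'ard \cite{NS} gave another proof, which computes a plumbing graph of $L_t$. J.~Fern\'andez de Bobadilla and A.~Menegon Neto \cite{FM} treated germs $f_1\bar f_2$ on $\C^3$ having a Milnor fibration, and O.~Curmi \cite{Cu} treated threefolds with $\Sing X\subset f^{-1}(0)$. All these theorems concern the case $n=2$. In higher dimensions we use the following notion.

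\begin{definition*}
A \emph{graph structure} on a closed manifold is a finite open cover with a smooth free circle action on each of its members, subject to the following condition. The intersection of any $k$ members is invariant under the $k$ corresponding actions, these commute on it, and the orbits of the resulting action of $(\Sph^1)^k$ have constant dimension.

The \emph{orbit} of a point is the torus swept out by all the actions defined at that point. A union of orbits is called \emph{saturated}. A contact form is \emph{adapted} if all the actions preserve it and its Reeb field is tangent to the orbits.
\end{definition*}

A graph structure is a polarized $T$-structure in the sense of J.~Cheeger and M.~Gromov (\cite{CG}, see also \cite{PP}). The closed orientable $3$-manifolds which have one are Waldhausen's graph manifolds (see \cite{Ro}). Our main result is the following.

\vskip.1in\noindent
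{\bf Theorem \ref{main}.} {\it Let $f$ be admissible. Then $L_t$ has a graph structure, with orbits of dimension at most $n$, such that:
\begin{enumerate}
\item after an isotopy of $L_t$, the vanishing zone and the trunk are saturated;
\item $\xi$ is defined by an adapted contact form $\alpha$;
\item the Reeb flow $\phi^T$ of $\alpha$ satisfies $\|d\phi^T\|\leq C(1+|T|)$, and it multiplies the volume of any submanifold by at most $C(1+|T|)^{n-1}$.
\end{enumerate}}
\vskip.1in

For $n=2$, assertion (1) contains the graph manifold theorems of \cite{MP,NS,Cu} (Subsection \ref{dim3}). In every dimension, it follows that $L_t$ has zero minimal volume and zero simplicial volume (Corollary \ref{minvol}). The Milnor monodromy of $L_t$ and the vertical monodromy have representatives of zero entropy (Proposition \ref{monodromy}). The graph structure also exists for the germs $f_1\bar f_2$, for all but finitely many values of $\arg t$, with no hypothesis on the existence of a Milnor fibration (Theorem \ref{real}).

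The theorem cannot be improved in two respects. The exponent $n-1$ is optimal for every $n$, already when $X=\C^{n+1}$ (Theorem \ref{cotangent}). Without admissibility the conclusion fails, even if one allows continuous actions with finite stabilizers (Proposition \ref{counter}).

The contact structures $\xi$ have been studied for $n=2$ in \cite{Ca}, \cite[Section 24.1]{NS} and \cite{GS}. Theorem \ref{main} restricts them in all dimensions. We do not determine which contact manifolds occur in general, but we do so for unit cotangent bundles $S^*B$ in low dimensions.

\vskip.1in\noindent
{\bf Theorem \ref{cotangent} (2).} {\it Let $B$ be a closed connected manifold of dimension $n=2$ or $3$. Then $S^*B$ is contactomorphic to $(L_t,\xi)$ for some admissible germ if and only if $B$ is finitely covered by a sphere, a torus or $\Sph^2\times\Sph^1$.}
\vskip.1in

The proof has two parts. In Section \ref{sec:loc} we embed a resolution of $X$, minus the zero set of $f$, in a principal $(\C^*)^r$-bundle. We deform the fiber of $f$ there, through symplectic submanifolds, until it is locally invariant under compact tori. In Section \ref{sec:proof} we move the boundary to a level set of a function which depends locally only on the moment maps of these tori.

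Several ideas come from earlier work. Local torus actions along a normal crossing fiber go back to N.~A'Campo \cite{AC} and C.~H.~Clemens \cite{Cl}. Cutting off exponentially small terms is the tropical localization of G.~Mikhalkin \cite{Mi}, which M.~Abouzaid \cite{Ab} used symplectically. The quadratic term of our potential is inspired by the symplectic forms of J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka \cite{FP1,FP2}. Reeb flows of the above kind were constructed for affine varieties by P.~Seidel \cite{Se} and M.~McLean \cite{Mc1}, and for links of isolated singularities in \cite{Mc2}. In those cases the contact manifold bounds a neighborhood of a complex divisor. Such a description is not available for a general $L_t$.

\section{The resolution and the vanishing zone}\label{sec:res}

In this section we fix a resolution and show that $\epsilon$ and $\theta$ can be taken to be powers of $|t|$. We use the convention $d^c\varphi=-d\varphi\circ J$, so that $d^c\log|w|=d\arg w$ on $\C^*$.

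\begin{rien}{\bf The resolution.}
Let $\Lambda$ be the closure of $\Sing X\setminus f^{-1}(0)$. In a small representative, $\Lambda\cap f^{-1}(0)\subset\{0\}$. By Hironaka's theorem there is an ideal $(h)=(h_0,\dots,h_k)$, with zeros in $f^{-1}(0)\cup\Lambda$, whose blow-up $\pi:Y\to X$ has the following properties. The space $Y\subset\C^N\times\mathbb P^k$ is smooth, $\pi^{-1}(f^{-1}(0)\cup\Lambda)$ is a simple normal crossing divisor, and the ideals $(z)$ and $(g)$ are locally principal on $Y$. We omit $\pi$ when pulling back functions.

Write $\operatorname{div}(f)=\sum_{i=1}^r a_iD_i$ and $D=\bigcup D_i$. Let $a_i\beta_i$ and $a_i\gamma_i$ be the orders of $(z)$ and $(g)$ along $D_i$. We split the indices into three sets:
\[
I_0=\{i:\pi(D_i)=\{0\}\},\qquad I_1=\{i\notin I_0:\pi(D_i)\subset\Sigma\},
\]
and the set $I_2$ of the remaining ones. Thus $\beta_i>0$ exactly on $I_0$, and $\gamma_i>0$ exactly on $I_0\cup I_1$. Everything will take place near the compact set
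\[
\mathcal C=\bigcup_{i\in I_0,\ j\notin I_0}D_i\cap D_j .
\]

Call \emph{horizontal} the components of the normal crossing divisor which are not in $D$. They lie over $\Lambda$. If one of them met some $D_j$ with $j\notin I_0$, the intersection would lie in $\pi^{-1}(0)=\bigcup_{i\in I_0}D_i$. Three components would then meet in codimension $2$, which is impossible. So the horizontal components miss $\mathcal C$.

Choose $b\geq1$ such that all the non-zero $\beta_i,\gamma_i$ lie in $[1/b,b]$, and set
\[
c=\frac1{8b^3},\qquad c'=4b^2c=\frac1{2b},\qquad \eta=\frac c{8r},\qquad \delta=\frac{c}{40\,b\,r^2}.
\]
\end{rien}

\begin{rien}{\bf A torus bundle.}
Let $s_i$ be the canonical section of $\mathcal O(D_i)$. Identify $\bigotimes\mathcal O(D_i)^{a_i}$ with $\mathcal O_Y$ by sending $\prod s_i^{a_i}$ to $f$, and choose hermitian metrics for which this is an isometry. Let $Q\to Y$ be the principal $(\C^*)^r$-bundle of the points $q=(y,p_1,\dots,p_r)$ with $0\neq p_i\in\mathcal O(D_i)_y$. The sections $s_i$ identify $Y\setminus D$ with a complex submanifold $Y^0\subset Q$. On $Q$ we put
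\[
f=\prod p_i^{a_i},\qquad \ell_i=-a_i\log\|p_i\|,\qquad\text{so that}\quad -\log|f|=\sum\ell_i .
\]
Let $W_i$ be the vector field on $Q$ which rotates $p_i$ with angular speed $1/a_i$. It preserves $y$ and all the $\ell_j$, and $d\arg f(W_i)=1$.

A function $\varphi$ on $Q$ is \emph{logarithmic with slopes $\varphi_i\in\R$} if $\varphi-\sum\varphi_i\ell_i$ is a smooth function of $y$. The functions $-\log|z|$ and $-\log|g|$ on $Y^0$ extend uniquely to logarithmic functions
\[
\rho\ \text{ with slopes }\beta_i,\qquad \zeta\ \text{ with slopes }\gamma_i .
\]
Away from the horizontal components, $\log|h|$ extends in the same way.

From now on $y$ stays in a fixed compact neighborhood of $\pi^{-1}(0)$. There is then a constant $C_0$ such that $\ell_i\geq-C_0$ on $Y^0$ for all $i$. We say that an index $i$ is \emph{deep} at a point of $Q$ if $\ell_i\geq\rho/(2br)$ there.
\end{rien}

\begin{lemma}\label{deep}
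There exists $\rho_*>0$ with the following property. Consider a point of $Q$ where all $\ell_i\geq-C_0$ and $\rho_*\leq\rho\leq2c\tau$, with $\tau=-\log|f|$. Then:
\begin{enumerate}
\item there are deep indices both in $I_0$ and outside $I_0$;
\item if $\zeta\geq2b^2\rho$, there is a deep index in $I_1$;
\item if $\zeta\leq c'\tau$, there is a deep index in $I_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_k=\sum_{i\in I_k}\ell_i$, so that $A_0+A_1+A_2=\tau\geq4b^3\rho$. Up to bounded errors,
\[
\rho/b\leq A_0\leq b\rho,\qquad \zeta/b\leq A_0+A_1\leq b\zeta .
\]
Hence, again up to bounded errors, $A_1+A_2\geq\tau-b\rho\geq\rho$. In case (2) we get $A_1\geq b\rho$, and in case (3) we get $A_2\geq\tau/2\geq\rho$. Each of the relevant sums is therefore at least $\rho/(2b)$ if $\rho_*$ is large, and it has at most $r$ terms.
\end{proof}

\begin{rien}\label{charts}{\bf Charts.}
Each point of $\mathcal C$ is the center of a closed coordinate polydisc, with coordinates $((y_i)_{i\in K},y')$, in which
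\[
D_i=\{y_i=0\}\quad(i\in K),\qquad f=\prod_{i\in K}y_i^{a_i},
\]
and which meets no other $D_i$ and no horizontal component. Fix finitely many such charts whose open polydiscs of half the radius cover $\mathcal C$. Let $\Omega$ be the union of these smaller polydiscs. At a point of $\Omega$ we always use a chart whose smaller polydisc contains it.

For $i\in K$, let $E_i$ and $E'_i$ generate the flows $y_i\mapsto e^{-T/a_i}y_i$ and $y_i\mapsto e^{\sqrt{-1}\,T/a_i}y_i$. The fields $E_i-E_j$ and $E'_i-E'_j$ are tangent to the fibers of $f$. For a logarithmic function $\varphi$ we have, on $Y^0$,
\begin{equation}\label{E}
d\varphi(E_i)=\varphi_i+O(|y_i|),\qquad d\varphi(E'_i)=O(|y_i|).
\end{equation}
\end{rien}

Call two triples $(L,\xi,M)$ \emph{equivalent} if some contactomorphism carries the first submanifold $M$ onto a submanifold ambient isotopic to the second. By the theorems of Ehresmann and Gray, the members of a compact smooth one-parameter family of triples are equivalent.

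\begin{proposition}\label{data}
Put $\tau=-\log|t|$. If $\rho_*$ is large enough, the triples $(L_t,\xi,M_t)$ defined by all the data with
\[
\rho_*\leq-\log\epsilon\leq c\tau,\qquad -2b^2\log\epsilon\leq-\log\theta\leq c'\tau
\]
are smooth and equivalent to each other. They lift isomorphically to $\Omega$.
\end{proposition}

\begin{proof}
At a point of $Y^0$ over $L_t$ there are deep indices $i\in I_0$ and $j\notin I_0$. For large $\rho_*$ the point is therefore close to $\mathcal C$. So it lies in $\Omega\setminus D$, where $\pi$ is an isomorphism. In a chart, every deep index $l$ belongs to $K$ and $|y_l|$ is small. By \eqref{E}, $d\rho(E_i-E_j)$ is close to $\beta_i>0$. Thus $L_t$ is a regular level of the strictly plurisubharmonic function $|z|^2$ on the fiber of $f$.

Where $|g|=\theta$ there are deep indices $i\in I_0$, $j\in I_1$ and $l\in I_2$. The matrix of $(d\rho,d\zeta)$ on the vectors $E_i-E_l$, $E_j-E_l$ is close to
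\begin{equation}\label{matrix}
\begin{pmatrix}\beta_i&0\\ \gamma_i&\gamma_j\end{pmatrix},
\end{equation}
so $\partial M_t$ is cut out transversally. Finally, the set of data is path connected.
\end{proof}

We may therefore take $\tau$ as large as we wish, and assume that
\[
L_t=Y^0\cap\{f=t,\ \rho=c\tau\},\qquad M_t=L_t\cap\{\zeta\geq c'\tau\}.
\]

\section{A localization theorem}\label{sec:loc}

From now on $\tau=-\log|t|$ is a large constant, and we put $x_i=\ell_i/\tau$. Constants denoted by $C$ do not depend on $\tau$. A quantity is \emph{negligible} if it is uniformly $O(e^{-\tau/C})$.

\begin{rien}{\bf The potential.}
Choose $\varsigma>0$ so small that the slopes $\beta'_i$ of the logarithmic function
\[
\rho'=\rho-\varsigma\,(\log|h|+|z|^2)
\]
satisfy $|\beta'_i-\beta_i|\leq\eta/2$. Here $|z|^2$ is regarded as a smooth function of $y$. The forms $dd^c\ell_i$ and $\omega=-dd^c\rho'$ are pulled back from $Y$. The form $\omega$ is K\"ahler on our charts. Indeed $dd^c\log|z|\geq0$, and $dd^c(\log|h|+|z|^2)$ is the restriction of a K\"ahler form of $\C^N\times\mathbb P^k$.

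Choose $0<\kappa\leq\eta/4$ such that $\omega+\kappa\sum x_i\,dd^c\ell_i\geq\omega/2$ on the charts whenever all $|x_i|\leq2$. Define
\[
\rho_1=\rho'-\frac{\kappa}{2\tau}\sum\ell_i^2,\qquad \lambda=-d^c\rho_1,\qquad \nu_i=\beta'_i-\kappa x_i .
\]
Then $d\rho_1-\sum\nu_i\,d\ell_i$ is the differential of a fixed smooth function of $y$, and
\begin{equation}\label{dlambda}
d\lambda=\omega+\kappa\sum x_i\,dd^c\ell_i+\frac\kappa\tau\sum d\ell_i\wedge d^c\ell_i .
\end{equation}
We measure vectors with the $(\C^*)^r$-invariant hermitian metric $\omega+\sum d\ell_i\wedge d^c\ell_i$ on $Q$. Where all $|x_i|\leq2$ we have $|\nu_i-\beta_i|\leq\eta$ and
\begin{equation}\label{positive}
C^{-1}\tau^{-1}|V|^2\leq d\lambda(V,JV)\leq C|V|^2 .
\end{equation}
The flow of $W_i$ is holomorphic and preserves $\rho_1$, so it preserves $\lambda$. Since $d^c\ell_j(W_i)$ equals $-1$ for $j=i$ and $0$ otherwise,
\begin{equation}\label{moment}
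\lambda(W_i)=\nu_i,\qquad \iota_{W_i}d\lambda=-d\nu_i=\frac\kappa\tau\,d\ell_i .
\end{equation}
\end{rien}

\begin{rien}{\bf The deformation.}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. For $u\in[0,1]$, define over $\Omega$
\begin{align*}
Y^u&=\{q\in Q:\ s_i(y)=(1-u\chi(x_i))\,p_i\ \text{ for all }i\},\\
F^u&=Y^u\cap\{f=t\},\qquad\quad S^u=F^u\cap\{c\tau/2\leq\rho\leq2c\tau\}.
\end{align*}
For $u=0$ this agrees over $\Omega$ with the previous $Y^0$. At a point of $Y^u$, either $x_i>\delta$ or $p_i=s_i(y)$. Hence $\ell_i\geq-C_0$. On $F^u$ we thus have
\begin{equation}\label{simplex}
\sum x_i=1,\qquad -C_0/\tau\leq x_i\leq 1+rC_0/\tau .
\end{equation}
Lemma \ref{deep} applies at each point of $S^u$, and there
\begin{equation}\label{deepx}
x_i\geq c/(4br)=10r\delta\quad\text{for every deep index }i.
\end{equation}

In a chart, trivialize $\mathcal O(D_i)$ by $s_i/y_i$ if $i\in K$ and by $s_i$ otherwise. The $p_i$ become numbers, and $f=\prod p_i^{a_i}$ still holds.
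\end{rien}

\begin{lemma}\label{compare}
For large $\tau$, the $Y^u$ form a smooth family of submanifolds of $Q$, with local coordinates $((p_i)_{i\in K},y')$. Let $\varpi$ send a point of $Y^u$ to the point of $Y^0$ with the same local coordinates. Then $f\circ\varpi=f$, and $\ell_i-\ell_i\circ\varpi$ is negligible. If $\Phi$ is a fixed $(\C^*)^r$-invariant differential form on $Q$, or one of the forms $d\rho_1,\lambda,d\lambda$, then $\Phi|_{Y^u}-\varpi^*(\Phi|_{Y^0})$ is negligible at the points of $F^u$.
\end{lemma}

\begin{proof}
For $i\notin K$ the equation is $1=(1-u\chi(x_i))p_i$. It gives $|p_i|\geq1$, hence $x_i<\delta$ for large $\tau$, hence $p_i=1$. For $i\in K$ the equation is
\[
y_i=p_i-u\chi(x_i)p_i .
\]
The term $\chi(x_i)p_i$ vanishes unless $|p_i|\leq Ce^{-\delta\tau/a_i}$. So it is negligible, together with its first derivatives with respect to $y$ and the $\log p_j$. By the implicit function theorem we can solve for the $y_i$. Moreover $y_i-p_i$ is negligible, together with its first derivatives in $((\log p_j)_{j\in K},y')$.

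Now $q$ and $\varpi(q)$ have the same $p$-coordinates, which gives the statements on $f$ and $\ell_i$. In the coframe formed by $dy$, the $dp_j/p_j$ and their conjugates, the coefficients of an invariant form are smooth functions of $y$. This gives the statement on invariant forms. Finally, $d\rho_1$, $\lambda$ and $d\lambda$ are combinations of fixed invariant forms with coefficients $1$, $x_i$ and $1/\tau$.
\end{proof}

We use $\varpi$ to transport $E_i$ and $E'_i$ to $Y^u$. These fields have bounded length, and \eqref{E} remains true up to negligible terms. At a point of $S^u$, the error in \eqref{E} is negligible for every deep index.

\begin{theorem}[Localization]\label{loc}
For large $\tau$, the $F^u$ form a smooth family of $2n$-manifolds with the following properties.
\begin{enumerate}
\item The set $\{(u,q):q\in S^u\}$ is compact.
\item Near $S^u$, the form $d\lambda$ is symplectic on $F^u$. The Liouville field $Z$, defined on $F^u$ by $\iota_Zd\lambda=\lambda$, satisfies $d\rho_1(Z)<0$.
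\item The flow of $W_i$ preserves $Y^1\cap\{x_i>2\delta\}$. At each point of $Y^1$, at most $n+1$ of the $x_i$ exceed $2\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $F^u$ are smooth because $f$ is a monomial in the local coordinates.

(1) We have $\|s_i(y)\|\leq\|p_i\|$ on $Y^u$. By Lemma \ref{deep} (1), the projection of $S^u$ tends to $\mathcal C$ as $\tau\to\infty$, so it lies in a compact subset of $\Omega$. By \eqref{simplex}, the $\|p_i\|$ are bounded above and below for fixed $\tau$.

(2) Let $q\in S^u$, with deep indices $i\in I_0$ and $j\notin I_0$. Consider first the fiber of $f$ on $Y^0$ at $\varpi(q)$. It is a complex submanifold. By \eqref{positive}, $d\lambda$ is non-degenerate on it, with inverse of norm $O(\tau)$. The vector $V=E_i-E_j$ satisfies $d\rho_1(V)\geq1/b-3\eta>0$. Since $-d\rho_1=d\lambda(Z,J\,\cdot)$, the Cauchy--Schwarz inequality gives
\[
-d\rho_1(Z)=d\lambda(Z,JZ)\geq\frac{d\rho_1(V)^2}{d\lambda(V,JV)}\geq C^{-1}.
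\]
By Lemma \ref{compare}, passing to $T_qF^u$ changes the bounded forms $d\rho_1$, $\lambda$ and $d\lambda$ by negligible amounts. A negligible quantity stays negligible when multiplied by a power of $\tau$. So $d\lambda$ stays non-degenerate, and $Z$ and $d\rho_1(Z)$ change by negligible amounts.

(3) Where $x_i>2\delta$, the $i$-th equation of $Y^1$ reads $s_i(y)=0$, and no equation involves $p_i$. At most $n+1$ of the $D_i$ pass through $y$.
\end{proof}

\section{$L_t$ has a graph structure: the proof}\label{sec:proof}

\begin{theorem}\label{main}
Let $f$ be admissible. Then $L_t$ has a graph structure, with orbits of dimension at most $n$, such that:
\begin{enumerate}
\item after an isotopy of $L_t$, the vanishing zone and the trunk are saturated;
\item $\xi$ is defined by an adapted contact form $\alpha$;
\item the Reeb flow $\phi^T$ of $\alpha$ satisfies $\|d\phi^T\|\leq C(1+|T|)$, and it multiplies the volume of any submanifold by at most $C(1+|T|)^{n-1}$.
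\end{enumerate}
In {\rm(3)}, $L_t$ carries any Riemannian metric and $C$ is independent of $T$.
\end{theorem}

\begin{rien}{\bf Outline.}
The hypersurface $F^1\cap\{\rho_1=c\tau\}$ is already invariant under local circle actions. However, $\rho_1$ depends on $y$ and on all the $x_i$, so the Reeb field need not be tangent to the orbits. In \ref{rho2} we replace $\rho_1$ by a function $\rho_2$ which depends only on the differences between those $x_i$ that exceed $2\delta$. In \ref{path} we show that its level set is equivalent to $L_t$, and in \ref{end} we read off the theorem on this model.
\end{rien}

\begin{rien}\label{rho2}{\bf A function of the moment maps.}
Fix a smooth convex function $\sigma$ with $\sigma(s)=0$ for $s\leq3\delta$ and $\sigma(s)=s-4\delta$ for $s\geq5\delta$. Then $s-4\delta\leq\sigma(s)\leq s^+:=\max(s,0)$ and $0\leq\sigma'\leq1$. Also $\sigma'>0$ wherever $\sigma>0$. Therefore the equation
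\begin{equation}\label{mu}
\sum_i\sigma(x_i-\mu)=1-4r\delta
\end{equation}
defines a smooth function $\mu$ of $x=(x_1,\dots,x_r)$. Put
\[
\sigma_i=\sigma(x_i-\mu),\qquad\sigma'_i=\sigma'(x_i-\mu),\qquad \rho_2=\tau\sum\beta_i\sigma_i .
\]
Differentiating \eqref{mu} gives $d\mu=\sum\sigma'_i\,dx_i/\sum\sigma'_i$. Hence
\begin{equation}\label{drho2}
d\rho_2=\sum m_i\,d\ell_i,\quad\text{where}\quad m_i=\sigma'_i(\beta_i-\bar\beta),\quad\bar\beta=\frac{\sum\sigma'_i\beta_i}{\sum\sigma'_i}.
\end{equation}
Note that $\sum m_i=0$ and $|m_i|\leq b$. We set $W=\sum m_iW_i$.
\end{rien}

\begin{lemma}\label{key}
For large $\tau$ the following hold.
\begin{enumerate}
\item On $F^u$ we have $|\rho_1-\rho|<c\tau/4$ and $|\rho_2-\rho|<c\tau/4$.
\item On $S^u$ we have $\sigma_i=\sigma'_i=0$ if $x_i\leq3\delta$, and $\sigma'_i=1$ if $i$ is deep.
\item Along $S^1$, the field $W$ is tangent to $F^1$ and
\[
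\iota_Wd\lambda=\frac\kappa\tau\,d\rho_2,\qquad\sum m_i\beta_i>0,\qquad\lambda(W)>0,\qquad d\rho_2(Z)<0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $F^u$ we have $\sum\sigma(x_i)\geq\sum(x_i-4\delta)=1-4r\delta$, so $\mu\geq0$. Since some $x_i$ exceeds $\mu$,
\[
1-4r\delta\leq\sum(x_i-\mu)^+\leq\sum x_i^+-\mu=1-\mu+O(1/\tau).
\]
Thus $0\leq\mu\leq5r\delta$. Together with \eqref{deepx}, this proves (2).

It also gives $|\sigma_i-x_i|\leq9r\delta$, so
\[
|\rho_2-\rho|\leq9r^2b\delta\tau+O(1)=\tfrac9{40}c\tau+O(1).
\]
By \eqref{simplex} we have $|\rho_1-\rho|\leq\eta\tau+O(1)$. This proves (1).

By (2), $m_i=0$ unless $x_i>3\delta$. So $W$ is tangent to $Y^1$ by Theorem \ref{loc} (3), and it is tangent to $F^1$ because $\sum m_i=0$. The formula for $\iota_Wd\lambda$ follows from \eqref{moment} and \eqref{drho2}. Taking deep indices $i\in I_0$ and $j\notin I_0$, we get
\[
\sum_l m_l\beta_l=\sum_l\sigma'_l(\beta_l-\bar\beta)^2\geq(\beta_i-\bar\beta)^2+\bar\beta^2\geq\frac1{2b^2}.
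\]
Hence $\lambda(W)=\sum m_l\nu_l\geq1/(2b^2)-rb\eta>0$. Finally,
\[
\frac\kappa\tau\,d\rho_2(Z)=d\lambda(W,Z)=-\lambda(W)<0.\qedhere
\]
\end{proof}

\begin{rien}\label{path}{\bf The model.}
Define
\[
L=F^1\cap\{\rho_2=c\tau\},\qquad M=L\cap\{\zeta\geq c'\tau\},\qquad\alpha=\lambda|_L .
\]
\end{rien}

\begin{lemma}\label{equiv}
The triples $(L_t,\xi,M_t)$ and $(L,\ker\alpha,M)$ are equivalent.
\end{lemma}

\begin{proof}
We join them by hypersurfaces $F^u\cap\{\varrho=c\tau\}$, each with its subset $\{\zeta\geq c'\tau\}$, in three steps:
\begin{itemize}
\item[(A)] $u=0$ and $\varrho=(1-v)\rho+v\rho_1$ for $0\leq v\leq1$, with the form $-d^c\varrho$;
\item[(B)] $0\leq u\leq1$ and $\varrho=\rho_1$, with the form $\lambda$;
\item[(C)] $u=1$ and $\varrho=(1-v)\rho_1+v\rho_2$ for $0\leq v\leq1$, with the form $\lambda$.
\end{itemize}
By Lemma \ref{key} (1), each hypersurface lies in the interior of $S^u$. So the family is compact.

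Let $i,j$ be deep. Up to negligible terms, $d\rho$ and $d\rho_2$ take the value $\beta_i-\beta_j$ on $E_i-E_j$, and $d\rho_1$ takes the value $\nu_i-\nu_j$. For $\rho_2$ we have used \eqref{drho2} and $\sigma'_i=\sigma'_j=1$. So in all three steps
\begin{equation}\label{varrho}
|d\varrho(E_i-E_j)-(\beta_i-\beta_j)|\leq3\eta .
\end{equation}
By Lemma \ref{deep} (1), the hypersurfaces are regular levels.

Where $\zeta=c'\tau$ we also have $\zeta\geq2b^2\rho$, so there are deep indices $i\in I_0$, $j\in I_1$ and $l\in I_2$. The matrix of $(d\varrho,d\zeta)$ on $E_i-E_l$, $E_j-E_l$ differs from \eqref{matrix} by at most $3\eta$ in each entry. Its determinant is at least $b^{-2}-9b\eta-18\eta^2>0$. So the subsets $\{\zeta\geq c'\tau\}$ form a smooth family as well.

It remains to check the contact condition. In (A), the function $-\rho$ is plurisubharmonic on $F^0$, and $-\rho_1$ is strictly so by \eqref{positive}. This settles $v>0$, and $v=0$ gives $(L_t,\xi)$. In (B) and (C) we have $d\varrho(Z)<0$ by Theorem \ref{loc} (2) and Lemma \ref{key} (3). A Liouville form restricts to a contact form on any hypersurface transverse to its Liouville field.
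\end{proof}

\begin{rien}\label{end}{\bf End of the proof of Theorem \ref{main}.}
For $i\neq j$, let
\[
U_{ij}=L\cap\{x_i>2\delta,\ x_j>2\delta\}.
\]
These sets cover $L$, by Lemma \ref{deep} and \eqref{deepx}. The field $W_i-W_j$ generates a circle subgroup of $(\Sph^1)^r$. This circle preserves $f$ and all the $x_l$, so it acts on $U_{ij}$ by Theorem \ref{loc} (3). It also preserves each intersection of $U_{ij}$ with other members of the cover. The torus $(\Sph^1)^r$ acts freely on $Q$. Hence our actions are free and commute, and any collection of them has orbits of constant dimension. This is a graph structure, and its orbits have dimension at most $n$ by Theorem \ref{loc} (3). The function $\zeta$ is invariant, which proves (1).

The form $\alpha$ is invariant. The field $W$ is tangent to $L$, and by Lemma \ref{key} (3) the Reeb field of $\alpha$ is
\[
R=W/\lambda(W)=\sum R_iW_i,\qquad R_i=m_i\Big/\sum_l m_l\nu_l .
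\]
We have $\sum R_i=0$, and $R_i=0$ unless $x_i>3\delta$. So $R$ is tangent to the orbits, which proves (2).

The $R_i$ are functions of $x$, and $x$ is constant along the flow. Thus
\[
\phi^T(q)=\exp\Big(T\sum R_i(q)W_i\Big)\cdot q .
\]
Give $L$ the metric induced by the invariant metric of $Q$. Then $d\phi^T$ is the composition of an isometry with the linear map
\begin{equation}\label{shear}
T_qL\to T_qQ,\qquad V\mapsto V+T\sum dR_i(V)\,W_i .
\end{equation}
This gives the bound on $\|d\phi^T\|$.

We claim that $(dR_1,\dots,dR_r)$ has rank at most $n-1$ on $T_qL$. Let $I=\{i:x_i(q)>2\delta\}$. Near $q$, only the indices of $I$ contribute to \eqref{mu}. Adding a constant to the $x_i$, $i\in I$, adds the same constant to $\mu$. It does not change $\rho_2$ or the $m_i$, nor $\sum m_i\nu_i$ because $\sum m_i=0$. So $\rho_2$ and the $R_i$ are locally functions on $\R^I/\R(1,\dots,1)$, a space of dimension at most $n$. Since $(m_i)\neq0$, the equation $\rho_2=c\tau$ defines a smooth hypersurface of this space. The claim follows.

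Every exterior power of \eqref{shear} is therefore a polynomial in $T$ of degree at most $n-1$, with coefficients bounded on $L$. This proves (3). \hfill$\Box$
\end{rien}

\begin{rien}\label{dim3}{\bf The case $n=2$.}
Here a Waldhausen decomposition can be read off directly. At each point of $L$, two of the $x_i$ are at least $10r\delta$, and at most three exceed $2\delta$. Choose $\delta'\in(2\delta,3\delta)$ which is a regular value of every $x_i|_L$. The points where three of the $x_i$ are at least $\delta'$ form a compact $3$-dimensional submanifold $L'$. Each component of $L'$ carries a free action of a $2$-torus, and each component of $\overline{L\setminus L'}$ carries a free circle action. The surface $\partial M$ is a union of $2$-dimensional orbits in the interior of $L'$, since three indices are deep along it. Hence $L_t$, $M_t$ and $N_t$ are unions, along tori, of principal circle bundles over oriented surfaces.
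\end{rien}

\begin{rien}{\bf The monodromies.}
The \emph{Milnor monodromy} of $L_t$ is obtained by letting $t$ go once around $0$. When $\Sigma$ is a curve, choose a linear form $z_0$ which vanishes on no tangent line of $\Sigma$. We call the monodromy of $\arg z_0:M_t\to\Sph^1$ the \emph{vertical monodromy}. Along a singular branch of $\Sigma$, the vertical monodromy of \cite{Si,MP} is a power of this one.
\end{rien}

\begin{proposition}\label{monodromy}
\begin{enumerate}
\item The Milnor monodromy is represented by a diffeomorphism which preserves $\alpha$ and commutes with the circle actions.
\item If $\Sigma$ is a curve, then $\arg z_0:M_t\to\Sph^1$ is a fibration. It is isomorphic to a fibration of $M$ whose fibers are transverse to $R$. So the vertical monodromy is represented by a first return map of the Reeb flow.
\end{enumerate}
For both representatives, the differential of the $k$-th iterate is $O(k)$.
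\end{proposition}

\begin{proof}
(1) The deformation of Lemma \ref{equiv} is defined simultaneously for all $t$ with $|t|=e^{-\tau}$. So we must find the monodromy of $\arg f$ on
\[
\widehat L=Y^1\cap\{|f|=e^{-\tau},\ \rho_2=c\tau\}.
\]
The field $V=(1-4r\delta)^{-1}\sum\sigma_iW_i$ is tangent to $\widehat L$, and $d\arg f(V)=1$. Let $P$ be a primitive of $s\mapsto s\sigma'(s)$. By \eqref{moment} and $\sum d\sigma_i=0$,
\[
(1-4r\delta)\,\mathcal L_V\lambda=\sum\nu_i\,d\sigma_i=d\sum\big(\beta'_i\sigma_i-\kappa P(x_i-\mu)\big).
\]
Thus $\mathcal L_V\lambda=dG$ for a function $G$ of $x$. On $\widehat L$ we also have $\mathcal L_{GR}\lambda=dG$, because $\iota_Rd\lambda$ is a multiple of $d\rho_2$. So $V-GR$ preserves $\lambda|_{\widehat L}$, and we take its flow at time $2\pi$.

(2) Write $z_0=\upsilon\prod s_i^{a_i\beta_i}$, where $\upsilon$ is a holomorphic section of a line bundle on $Y$. Extend $z_0$ to $Q$ as $\upsilon(y)\prod p_i^{a_i\beta_i}$. Outside $\pi^{-1}(0)$, the norm $\|\upsilon\|$ is comparable to $|z_0|/|z|$, which is bounded below on $\Sigma\setminus\{0\}$. So $\upsilon$ has no zero on $D_j$ for $j\in I_1$.

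At each point of the vanishing zones occurring in Proposition \ref{data} and Lemma \ref{equiv}, there are deep indices $i\in I_0$ and $j\in I_1$. So $\|\upsilon\|$ is bounded below there, if $\rho_*$ is large. On $E'_i-E'_j$, the form $d\arg z_0$ is close to $\beta_i>0$, while $d\varrho$ and $d\zeta$ are close to $0$. Therefore the matrices used in those two proofs remain invertible when we add this vector and this form. So $\arg z_0$ is a submersion on each vanishing zone and on its boundary, and all the resulting fibrations are isomorphic. On $M$ we have $d\arg z_0(W)=\sum m_i\beta_i$, which is a positive function of $x$.

Both representatives have the form $q\mapsto\exp(\sum\psi_i(x)W_i)\cdot q$ with smooth $\psi_i$. The last assertion follows as in \eqref{shear}.
\end{proof}

\section{Applications and limits of the theorem}

\begin{corollary}\label{minvol}
Let $f$ be admissible. Then $L_t$ has Riemannian metrics with sectional curvature in $[-1,1]$ and arbitrarily small volume, and its simplicial volume is zero. The Reeb flow of $\alpha$ and the two diffeomorphisms of Proposition \ref{monodromy} have zero topological entropy.
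\end{corollary}

\begin{proof}
A closed manifold with a polarized $T$-structure has zero minimal volume \cite{CG}, hence zero simplicial volume \cite{Gr}. A diffeomorphism of a compact manifold has zero entropy if the differentials of its iterates grow subexponentially.
\end{proof}

\begin{rien}{\bf Unit cotangent bundles.}
Let $B$ be a closed connected manifold. Following \cite{FLS}, let $\Gamma(B)\in[0,\infty]$ be the sum of two polynomial growth exponents: that of $\pi_1(B)$, and that of the homology of the space of contractible based loops. It equals $n$ for the $n$-torus, and $4$ for the $3$-manifolds finitely covered by a Heisenberg nilmanifold. We use two results, valid for every Reeb flow of the standard contact structure on $S^*B$.
\begin{itemize}
\item If $\pi_1(B)$ grows exponentially, the flow has positive entropy \cite{MS}.
\item If $\Gamma(B)<\infty$, the exponent of polynomial volume growth of the flow is at least $\Gamma(B)-1$. This is the main theorem of \cite{FLS}.
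\end{itemize}
For obstructions of the same kind for affine varieties, see \cite{Mc1}.
\end{rien}

\begin{theorem}\label{cotangent}
Let $B$ be a closed connected manifold of dimension $n$.
\begin{enumerate}
\item If $S^*B$ is contactomorphic to $(L_t,\xi)$ for an admissible germ, then $\pi_1(B)$ does not grow exponentially, and $\Gamma(B)\leq n$ whenever $\Gamma(B)$ is finite.
\item For $n=2,3$, such a germ exists if and only if $B$ is finitely covered by a sphere, a torus or $\Sph^2\times\Sph^1$.
\item For $f=z_1\cdots z_{n+1}$ on $\C^{n+1}$, no contact form for $\xi$ satisfies Theorem \ref{main} (3) with an exponent smaller than $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorem \ref{main} (3) and the two results above.

Let $n\leq3$. By geometrization, if $\pi_1(B)$ grows subexponentially, then $B$ is finitely covered by one of the listed manifolds or by a Heisenberg nilmanifold (see \cite[Section 3]{FLS}). The last case is excluded by (1).

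For the converse we use the standard complexifications (compare \cite{To}). Each listed $B$ is a quotient $\widetilde B/G$. Here $\widetilde B$ is a round sphere, a flat torus or a product of the two, and $G$ is a finite group of isometries acting freely. Let $A$ be obtained from $\widetilde B$ by replacing the sphere by the quadric $\{\sum w_j^2=1\}$ and the torus by $(\C^*)^k$. The action of $G$ extends algebraically to $A$. It is free, since $A$ retracts equivariantly onto $\widetilde B$.

Let $H_0:A\to\C^{N-1}$ induce a closed algebraic embedding of the smooth affine variety $A/G$. Let $X$ be the closure of $\{(t,tH_0(a)):t\neq0,\ a\in A\}$, and let $f=t$. This germ is admissible, and $L_t$ is a high level set of $|H_0|$ on $A/G$.

Let $H_1$ be the embedding of $A$ given by the $w_j$ and by a finite generating set of characters of $(\C^*)^k$. We choose this set stable under inversion and under the linear part of $G$, so that $|H_1|$ is $G$-invariant. The functions
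\[
(1-v)\log(1+|H_0|^2)+v\log(1+|H_1|^2),\qquad0\leq v\leq1,
\]
are invariant and strictly plurisubharmonic. Take a normal crossing compactification of $A$ on which $H_0$ and $H_1$ extend to morphisms to projective spaces. There these functions have positive slopes along every boundary component. As in \eqref{E}, they have no critical points outside a fixed compact set. By Gray's theorem we may replace $|H_0|$ by $|H_1|$.

On the quadric, write $w=a+\sqrt{-1}\,a'$ with $a,a'$ real, and put $\hat a=a/|a|$. Then $d^c|w|^2=-4|a|\,a'\cdot d\hat a$. On $(\C^*)^k$, use coordinates $\exp(s+\sqrt{-1}\,\vartheta)$. The sum of the squared moduli of the characters is a function $\Phi(s)$ with positive definite Hessian and superlinear growth, and $d^c\Phi=\nabla\Phi\cdot d\vartheta$. These formulas identify $(A,d^c|H_1|^2)$ equivariantly with $T^*\widetilde B$ and its canonical form. A high level set of $|H_1|^2$ is transverse to the Liouville field, so it is fiberwise starshaped. Hence $(L_t,\xi)\cong S^*B$, which proves (2).

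In (3), a homothety identifies $L_t$ with a high level set of $|z|$ on $\{f=1\}\cong(\C^*)^n$. By the argument just given, it is the unit cotangent bundle of the $n$-torus, for which $\Gamma=n$.
\end{proof}

We now extend the theorem of \cite{FM}.

\begin{theorem}\label{real}
Let $f_1,f_2$ be holomorphic germs on $(X,0)$ such that $f=f_1f_2$ is admissible. For every angle $\vartheta$ outside a finite set, the following holds. If $\arg t=\vartheta$ and $0<|t|\ll\epsilon\ll1$, then $\{f_1\bar f_2=t\}\cap\{|z|=\epsilon\}$ is a smooth manifold with a graph structure.
\end{theorem}

\begin{proof}
We apply the previous constructions to $f$. The divisors of $f_1$ and $f_2$ are supported on $D$, so both extend to $Q$ as monomials in $p$, like $f$. Put $\Theta=\arg(f_1/f_2)$. The numbers $e_i=d\Theta(W_i)$ are rational constants, and
\[
\{f_1\bar f_2=t\}=\{|f|=|t|,\ \Theta=\vartheta\}.
\]
Let $D_K^\circ$ denote the set of points lying on exactly those $D_i$ with $i\in K$. If $D^\circ_K\subset\mathcal C$ and $e_i=0$ for all $i\in K$, then $f_1/f_2$ is an invertible regular function on the smooth quasi-projective variety $D_K^\circ$. It has finitely many critical values. We exclude their arguments, for all such $K$.

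Consider the hypersurfaces of Proposition \ref{data} (with $\varrho=\rho$) and of Lemma \ref{equiv}, with $f=t$ replaced by $|f|=|t|$. We claim that $\vartheta$ is a regular value of $\Theta$ on all of them if $\rho_*$ is large. Otherwise there is a sequence of critical points with $\Theta=\vartheta$ and $\rho\to\infty$, whose projections converge to some $y\in\mathcal C$. Use a chart centered at $y$. We may assume that the same $i\in I_0$ and $j\notin I_0$ are deep along the sequence. By \eqref{E} and \eqref{varrho}, $d\varrho(E_i-E_j)$ stays away from $0$, while $d\Theta(E_i-E_j)\to0$.

There are also bounded vectors $V$, tangent to $\{|f|=|t|\}$, with $d\Theta(V)$ staying away from $0$. If $e_l\neq0$ for some $l\in K$, take $V=E'_l$. Otherwise $\Theta$ is a smooth function of the chart with $\Theta(y)=\vartheta$. By the choice of $\vartheta$ we can then take a constant vector in the directions $y'$. As $d\varrho(V)$ is bounded, $d\varrho$ and $d\Theta$ are eventually independent on $\{|f|=|t|\}$. This contradiction proves the claim.

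Our manifold is therefore diffeomorphic to $\widehat L\cap\{\Theta=\vartheta\}$. On its subset $\{x_i>2\delta,\ x_j>2\delta\}$, take the circle action generated by $e_jW_i-e_iW_j$, or by $W_i$ if $e_i=e_j=0$. As in \ref{end}, this is a graph structure.
\end{proof}

Finally, we show that the admissibility hypothesis cannot be removed.

\begin{proposition}\label{counter}
Let $V=\{v^2w=u^3+u^2w+xw^3\}\subset\C^4$, let $X=V\times\C$, and let $f$ be the projection to $\C$. Then $\dim\Sing X=2$. There is a point of $L_t$ which is fixed by every continuous circle action on every open subset of $L_t$ containing it.
\end{proposition}

\begin{proof}
The singular locus of $V$ is the $x$-axis, and $L_t$ is the link of $V$. Its singular set is a circle $K_0$. For small $x\neq0$, the slice of $V$ is the cone over a smooth plane cubic $C_x$. So near $q=(x,0,0,0)\in K_0$, the space $L_t$ is the product of an interval with the cone over a circle bundle of degree $-3$ on $C_x$. Hence
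\[
H_3(L_t,L_t\setminus\{q\};\mathbb Q)\cong H_1(C_x;\mathbb Q).
\]
In particular, $K_0$ is the set of points where $L_t$ is not a topological manifold. These groups form a local system on $K_0$. The cubics degenerate to an irreducible nodal cubic at $x=0$, so its monodromy is a non-trivial Picard--Lefschetz transvection. It has infinite order.

Suppose that a circle acts on an open set containing $q$ and does not fix $q$. The orbit of $q$ is then a circle contained in $K_0$, so the orbit map covers $K_0$ with some degree $k\geq1$. The action transports local homology along the orbit, and it returns to the identity after one turn. Thus the $k$-th power of the monodromy is trivial, a contradiction.
\end{proof}

\end{document}
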